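\documentclass[reqno,11pt,centertags]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[final]{hyperref}
\allowdisplaybreaks

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

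\begin{document}

\title[Kalf--Walter--Schmincke--Simon Theorems of Higher Order]{Sharp Kalf--Walter--Schmincke--Simon Theorems for Strongly Singular Differential Operators of Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the smallest constant $\kappa_{n,d}$ for which the one-sided bound
\[
V(x)\geq \kappa_{n,d}\,|x|^{-2n}
\]
on a locally bounded potential forces $(-\Delta)^n+V$ to be essentially self-adjoint on $C_0^\infty(\bbR^d\backslash\{0\})$, or on $C_0^\infty((0,\infty))$ if $d=1$. For $n=1$ the answer is given by the classical limit point criterion $V\geq 3/(4x^2)$ and by the Kalf--Walter--Schmincke--Simon theorem.

We determine $\kappa_{n,d}$ exactly in every dimension for all but finitely many orders, in every order for all but finitely many dimensions, and for the fourth-order half-line operator, where $\kappa_{2,1}\approx105.37$. For the remaining pairs $(n,d)$ we obtain upper and lower bounds. For matrix-valued potentials we determine the optimal constant for all $n$ and $d$.

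Unlike in the second-order case, pure powers are in general not the worst potentials. If $c_n$ is the threshold found by Gesztesy, Hunziker, and Teschl for $V(x)=cx^{-2n}$ on the half-line, then $\kappa_{n,1}>c_n$ for every $n\geq2$, and
\[
\kappa_{n,1}/c_n\underset{n\to\infty}{\sim}\pi\,4^{n-1}/(en).
\]
Along the way we confirm their conjecture that $c_n\sim(2n^2/\pi)^{2n}$.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Let $\Omega_1=(0,\infty)$ and $\Omega_d=\bbR^d\backslash\{0\}$ for $d\geq2$. Given a real-valued potential $V\in L^\infty_{loc}(\Omega_d)$, we study the symmetric operator
\begin{equation}\label{1.1}
T_{2n}(V)=\big((-\Delta)^n+V\big)\big|_{C_0^\infty(\Omega_d)},\quad n\in\bbN,
\end{equation}
in $L^2(\Omega_d)$. This paper is devoted to the following question:
\begin{equation}\label{1.2}
\begin{split}
&\text{\it Which $c\in\bbR$ have the property that $T_{2n}(V)$ is essentially self-adjoint}\\
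&\quad\text{\it for every $V$ satisfying $V(x)\geq c|x|^{-2n}$ a.e.\ on $\Omega_d$?}
\end{split}
\end{equation}
We call such $c$ \emph{admissible} and write $\kappa_{n,d}$ for their infimum. No symmetry, smoothness, or upper bound near the origin is imposed on $V$. For $d=1$, \eqref{1.2} asks for the best limit point criterion at $x=0$ of the form $V(x)\geq cx^{-2n}$.

For $n=1$ the answer is classical: $c$ is admissible precisely when
\begin{equation}\label{1.3}
c\geq\kappa_{1,d}=-d(d-4)/4.
\end{equation}
On the half-line, where $\kappa_{1,1}=3/4$, this goes back to Friedrichs \cite{Fr35} and Sears \cite{Se49}. In higher dimensions it is the theorem of Kalf and Walter \cite{KW72}, Schmincke \cite{Sc72}, and Simon \cite{Si73}; see \cite[Theorems~X.10, X.30]{RS75}. The constant \eqref{1.3} is also the threshold for the pure powers $c|x|^{-2}$, so in second order the homogeneous model decides the general problem.

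In higher order the homogeneous model has been studied only recently. Gesztesy, Hunziker, and Teschl \cite{GHT} proved that for $d=1$ there is a number $c_n$ such that $T_{2n}(cx^{-2n})$ is essentially self-adjoint exactly for $c\geq c_n$, with $c_1=3/4$ and $c_2=45$. Gesztesy and Hunziker \cite{GH} settled the cases $n=2,3$ for all $d\geq2$, and showed that for $(n,d)=(5,20)$ the good coupling constants do not form a half-line. Earlier, Okazawa, Tamura, and Yokota \cite{OTY11} had proved self-adjointness of the operator sum $\Delta^2+c|x|^{-4}$ for $c$ above an explicit constant. All of these papers concern pure powers.

Our answer to \eqref{1.2} is expressed through the polynomials
\begin{equation}\label{1.4}
S_\ell(\xi)=\prod_{j=1}^n\big[(\xi-i(2j-1))^2+\nu_\ell^2\big],\quad \nu_\ell=\ell+(d/2)-1,\quad \ell\in\bbN_0,
\end{equation}
where only $\ell=0$ occurs if $d=1$. We set
\begin{equation}\label{1.5}
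F(c,\omega)=\sum_{k\in2\bbZ+1}\frac1{S_0(k\omega)+c},\quad c\in\bbR,\;\omega>0,
\end{equation}
whenever no denominator vanishes. This function is real-valued and continuous on an open set. The two relevant constants are
\begin{align}
\sigma_{n,d}&=\sup\{c\in\bbR\,|\,F(c,\omega)<0\text{ for some }\omega>0\},\label{1.6}\\
\gamma_{n,d}&=-\min\{\Re(S_\ell(\xi))\,|\,\xi\in\bbR,\ \ell\text{ as in \eqref{1.4}}\}.\label{1.7}
\end{align}

The main results, Theorems \ref{t6.4} and \ref{t4.2}, state that for every $d\in\bbN$ there is an $n_0(d)\in\bbN$ such that
\begin{equation}\label{1.8}
\begin{split}
&\text{\it for all $n\geq n_0(d)$, and also for $(n,d)=(2,1)$,}\\
&\quad\text{\it $c$ is admissible if and only if $c\geq\sigma_{n,d}$.}
\end{split}
\end{equation}
They are complemented by three further facts.

First, $\sigma_{n,d}\leq\kappa_{n,d}\leq\gamma_{n,d}$ for all $n,d\in\bbN$ (Theorem \ref{t3.3}). If $n$ is fixed and $d$ is large, the upper bound is an equality (Corollary \ref{c3.4}).

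Second, if $V$ may take Hermitian matrices of size at least two as values, then the answer to \eqref{1.2} is $c\geq\gamma_{n,d}$, for all $n$ and $d$ (Theorem \ref{t3.2}).

Third, on the half-line the homogeneous model gives the wrong answer in every order above two. One has $\kappa_{n,1}>c_n$ for all $n\geq2$; for instance, $\kappa_{2,1}\approx105.37$, whereas $c_2=45$. The discrepancy grows exponentially, since
\begin{equation}\label{1.9}
c_n\underset{n\to\infty}{\sim}\bigg(\frac{2n^2}{\pi}\bigg)^{2n},\qquad
\kappa_{n,d}\underset{n\to\infty}{\sim}\frac{\pi}{4en}\bigg(\frac{4n^2}{\pi}\bigg)^{2n}
\end{equation}
(Corollaries \ref{c3.5} and \ref{c6.5}). The first of these relations is \cite[Conjecture~A.2]{GHT}.

We have not computed $n_0(d)$. For scalar potentials and the pairs $(n,d)$ not covered above, we prove only the bounds $\sigma_{n,d}\leq\kappa_{n,d}\leq\gamma_{n,d}$; see Appendix \ref{sA}.

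We next describe the method and its sources. In the variable $t=-\ln|x|$, a deficiency element becomes a square integrable solution of $(\cS+c)u=-Wu$. Here $\cS$ is a non-self-adjoint operator with symbols $S_\ell$, and nothing is known about $W$ except that $W\geq0$. Pairing the equation with $u$ gives $\kappa_{n,d}\leq\gamma_{n,d}$. This step is a version of the circle criterion of control theory \cite{NT73}, and an accretivity estimate of the same kind underlies \cite{OTY11}, whose constant is $\gamma_{2,d}$.

The lower bound comes from potentials with thin barriers on spheres whose radii form a geometric progression. In the limit of infinitely high barriers the solution becomes an antiperiodic function vanishing at the barriers, an analog of Schoenberg's eigensplines \cite{Sc73}. It exists when $F(c,\omega)=0$.

The main difficulty is to prove that no other potential is worse. Pairing with $u$ cannot achieve this, since that argument applies equally to systems. In fourth order we follow $u$ from one zero to the next, as Birkhoff and de Boor \cite{BB64} did for cubic splines. In high order we pair the equation with $(1+\rho)u$, where $\rho$ is a small function constructed from the local phase of $u$. The two conditions $F=\partial_\omega F=0$ at the extremal point then cancel precisely the two terms that coercivity does not control.

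Section \ref{s2} contains the change of variables and the upper bound. Section \ref{s3} contains the counterexamples and the matrix-valued case. The fourth-order half-line operator is treated in Section \ref{s4}. Section \ref{s5} analyzes $S_\ell$ for large $n$, and Section \ref{s6} completes the proof of \eqref{1.8}. Appendix \ref{sA} states what remains open on the half-line.

As for notation, $\bbN_0=\bbN\cup\{0\}$ and $D=-i\,d/dt$. The Fourier transform $\widehat f$ in $t$ is unitary. The bracket $\langle\dott,\dott\rangle$ is the $L^2$ inner product, linear in the first entry, or its extension to $H^{-n}\times H^n$. A sum over $k$ always runs through odd integers.

\section{Reduction to a Cylinder and a Sufficient Condition}\label{s2}

In this section $V$ is locally bounded with values in the Hermitian $M\times M$ matrices, $M\in\bbN$, and $T_{2n}(V)$ acts in $L^2(\Omega_d;\bbC^M)$.

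Let $\bbS$ be the unit sphere of $\bbR^d$ with normalized surface measure (a single point if $d=1$), and let $\cZ=\bbR\times\bbS$. The substitution
\begin{equation}\label{2.1}
u(t,\vartheta)=e^{-dt/2}\,y(e^{-t}\vartheta),\quad(t,\vartheta)\in\cZ,
\end{equation}
is a constant multiple of a unitary map from $L^2(\Omega_d)$ onto $L^2(\cZ)$. For a spherical harmonic $Y_\ell$ of degree $\ell$ one has
$-\Delta(|x|^\alpha Y_\ell)=\big[\nu_\ell^2-(\alpha+\nu_0)^2\big]|x|^{\alpha-2}Y_\ell$. Applying this $n$ times, starting from $\alpha=-(d/2)-i\xi$, shows that \eqref{2.1} transforms $|x|^{2n}(-\Delta)^n$ into
\begin{equation}\label{2.2}
\cS=\prod_{j=1}^n\big[-(\partial_t+2j-1)^2-\Delta_{\bbS}+\nu_0^2\big].
\end{equation}
On the component $u_\ell$ of $u$ in the spherical harmonics of degree $\ell$, $\cS$ acts as $S_\ell(D)$. Note that $S_\ell(-\ol\xi)=\ol{S_\ell(\xi)}$. Also, $S_\ell(\xi)/(\xi^2+\nu_\ell^2)^n\to1$ as $\xi^2+\nu_\ell^2\to\infty$ with $\xi$ real, so the minimum in \eqref{1.7} exists.

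A \emph{multiplier} will mean a smooth real-valued function $\rho$ of $t$ with bounded derivatives and $\sup|\rho|<1$.

\begin{lemma}\label{l2.1}
Let $V\geq c|x|^{-2n}$, $\Re(\mu)\geq0$, and $y\in\ker(T_{2n}(V)^*+\mu)$. Define $u$ by \eqref{2.1}, and regard $W=|x|^{2n}(V+\Re(\mu))-c\geq0$ as a function on $\cZ$. Then $u\in H^n(\cZ)$, and for every multiplier $\rho$,
\begin{equation}\label{2.3}
\Re\langle(\cS+c)u,(1+\rho)u\rangle=-\int_{\cZ}(1+\rho)\,(Wu,u)_{\bbC^M}.
\end{equation}
\end{lemma}

\begin{proof}
By elliptic regularity $u\in H^{2n}_{loc}(\cZ)$, and the equation for $y$ gives
\begin{equation}\label{2.4}
\Re((\cS+c)u,u)_{\bbC^M}=-(Wu,u)_{\bbC^M}\leq0\quad\text{a.e.}
\end{equation}
Fix $\chi\in C_0^\infty((-2,2))$, even, nonincreasing in $|t|$, and equal to $1$ on $[-1,1]$. Let $N_j$ be the $L^2$-norm of $\chi^j\nabla^ju$ over $\{|t|<2\}$. Multiply \eqref{2.4} by $\chi^{2n}$ and integrate by parts $n$ times. Since $\cS$ has the same principal part as $(\nabla^*)^n\nabla^n$, this yields
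\[
N_n^2\leq C\sum_{i\leq n,\;j<n}N_iN_j .
\]
One integration by parts also gives $N_j^2\leq CN_{j-1}(N_j+N_{j+1})$ for $1\leq j<n$. Hence $N_j\leq\varepsilon N_n+C_\varepsilon N_0$ for $j<n$ and every $\varepsilon>0$, and therefore $N_j\leq CN_0$ for all $j\leq n$. The constant is unchanged when $\chi$ is translated, so summation over the integer translates proves $u\in H^n(\cZ)$.

Now multiply \eqref{2.4} by $(1+\rho(t))\chi(t/m)$, integrate, and let $m\to\infty$. The left side converges because $(1+\rho)\chi(\dott/m)u\to(1+\rho)u$ in $H^n(\cZ)$. The right side converges monotonically.
\end{proof}

\begin{corollary}\label{c2.2}
If $V\geq\gamma_{n,d}|x|^{-2n}$, then $T_{2n}(V)$ is essentially self-adjoint.
\end{corollary}

\begin{proof}
Lemma \ref{l2.1} with $\mu=\pm i$ and $\rho=0$ gives
\[
\sum_\ell\int_{\bbR}\big[\Re(S_\ell(\xi))+\gamma_{n,d}\big]\,\|\widehat u_\ell(\xi)\|^2\,d\xi\leq0.
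\]
Each bracket is a nonnegative polynomial with finitely many zeros. Thus $u=0$.
\end{proof}

\begin{remark}\label{r2.3}
Suppose that $M=1$, $V\geq c|x|^{-2n}$, and $c\geq0$. Then $T_{2n}(V)\geq0$, so essential self-adjointness is equivalent to $\ker(T_{2n}(V)^*+1)=\{0\}$; see \cite[Theorem~X.26]{RS75}. This kernel is invariant under complex conjugation. Hence, if $T_{2n}(V)$ is not essentially self-adjoint, there is a \emph{real-valued} $u\in H^n(\cZ)\backslash\{0\}$ satisfying $(\cS+c)u=-Wu$ and \eqref{2.3}, with $W>0$ a.e. \hfill$\diamond$
\end{remark}

\section{Log-Periodic Potentials and the Loss of Essential Self-Adjointness}\label{s3}

All our counterexamples rest on the following observation from Floquet theory.

\begin{lemma}\label{l3.1}
Let $Q$ be a smooth $L$-periodic function on $\bbR$ with values in the real symmetric $M\times M$ matrices. Suppose that, for some $\ell$ and some $\varepsilon\in(0,1)$, the equation $(S_\ell(D)+Q)u=0$ has a real solution $u\neq0$ with $u(\dott+L)=\pm e^{-\varepsilon L}u$. Then $T_{2n}(V)$ is not essentially self-adjoint for $V(x)=|x|^{-2n}Q(-\ln|x|)$.
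\end{lemma}

\begin{proof}
On functions $u(t)Y_\ell(\vartheta)$, \eqref{2.1} transforms $(-\Delta)^n+V$ into the formally symmetric expression $e^{2nt}(S_\ell(D)+Q)$, which has real coefficients. Its bilinear Lagrange bracket $[\dott,\dott]$ is independent of $t$ and nondegenerate on the space of solutions. The coefficients of the bracket are constant multiples of $e^{2nt}$. Hence the shift $\Theta v=v(\dott+L)$ satisfies $[\Theta v_1,\Theta v_2]=e^{-2nL}[v_1,v_2]$ on this space.

Write $\Theta u=\lambda u$. Then $[u,(\lambda\Theta-e^{-2nL})v]=0$ for all solutions $v$. So $[u,\dott]$ vanishes on every generalized eigenspace of $\Theta$ except the one belonging to $e^{-2nL}/\lambda$. That space must therefore contain a real solution $v$ with $[u,v]\neq0$. Both $\lambda$ and $e^{-2nL}/\lambda$ have modulus less than one, so $u$ and $v$ decay exponentially as $t\to+\infty$.

Multiply $uY_\ell$ and $vY_\ell$ by a smooth function equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. This produces $f,g\in\dom(T_{2n}(V)^*)$ for which $\langle T_{2n}(V)^*f,g\rangle-\langle f,T_{2n}(V)^*g\rangle$ is a nonzero multiple of $[u,v]$. Thus $T_{2n}(V)^*$ is not symmetric.
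\end{proof}

This already settles \eqref{1.2} for systems.

\begin{theorem}\label{t3.2}
Let $n,d\in\bbN$, $M\geq2$, and $c\in\bbR$. Then $T_{2n}(V)$ is essentially self-adjoint for every locally bounded Hermitian $M\times M$ potential $V\geq c|x|^{-2n}$ if and only if $c\geq\gamma_{n,d}$.
\end{theorem}

\begin{proof}
Sufficiency is Corollary \ref{c2.2}. For necessity, direct sums reduce matters to $M=2$. Let $c<\gamma_{n,d}$. By continuity there are $\ell$, $\xi>0$, and $\varepsilon\in(0,1)$ such that
\[
S_\ell(\xi+i\varepsilon)+c=-(a+ib),\quad a>0,\;b\in\bbR.
\]
Identify $\bbC$ with $\bbR^2$, and view $u(t)=e^{-\varepsilon t}e^{i\xi t}$ and $p(t)=(a+ib)e^{i\xi t}$ as real column vectors. Then $p^\top u=ae^{-\varepsilon t}$. So $Q=cI_2+a^{-1}pp^\top\geq cI_2$ satisfies $(S_\ell(D)+Q)u=0$, and Lemma \ref{l3.1} applies with $L=\pi/\xi$.
\end{proof}

From now on all potentials are scalar.

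\begin{theorem}\label{t3.3}
Let $n,d\in\bbN$. For every $c<\sigma_{n,d}$ there is a radial $V\in C^\infty(\Omega_d)$ such that $|x|^{2n}V$ is bounded, $V\geq c|x|^{-2n}$, and $T_{2n}(V)$ is not essentially self-adjoint. Consequently,
\begin{equation}\label{3.1}
\sigma_{n,d}\leq\kappa_{n,d}\leq\gamma_{n,d}.
\end{equation}
\end{theorem}

\begin{proof}
After increasing $c$ we may assume that $F(c,\omega)<0$ for some $\omega>0$. Put $L=\pi/\omega$. For small $\varepsilon>0$ the function
\[
g(t)=\frac1L\sum_k\frac{e^{ik\omega t}}{S_0(k\omega+i\varepsilon)+c}
\]
is continuous and real-valued, and
\[
g(0)<0,\quad g(\dott+L)=-g,\quad(S_0(D+i\varepsilon)+c)g=\sum_{j\in\bbZ}(-1)^j\delta_{jL}.
\]
Choose $\delta\in(0,L/2)$ with $g<0$ on $[-2\delta,2\delta]$, and a smooth $\psi\geq0$ which is positive exactly on $(-\delta,\delta)$. By Jentzsch's theorem \cite{Je12}, an integral operator with a continuous, strictly positive kernel on a compact interval has a positive eigenvalue with a positive eigenfunction. Applied with the measure $\psi(s)\,ds$, it provides $\lambda>0$ and $p>0$ such that
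\[
p(t)=-\lambda\int_{-\delta}^{\delta}g(t-s)p(s)\psi(s)\,ds,\quad|t|\leq\delta.
\]
Use this formula to define $p$ on all of $\bbR$. Then $p(\dott+L)=-p$, and $u(t)=e^{-\varepsilon t}p(t)$ solves $(S_0(D)+Q)u=0$ with $Q=c+\lambda\sum_{j\in\bbZ}\psi(\dott-jL)$. Lemma \ref{l3.1} now yields $V$. The upper bound in \eqref{3.1} is Corollary \ref{c2.2}.
\end{proof}

\begin{corollary}\label{c3.4}
For every $n\in\bbN$ there is a $d_0(n)$ such that, for $d\geq d_0(n)$, $c$ is admissible if and only if
\begin{equation}
c\geq\gamma_{n,d}=-4^{-n}\prod_{j=1}^n(d-4j)(d+4j-4).
\end{equation}
\end{corollary}

\begin{proof}
$\Re(S_\ell(\xi))$ is a polynomial in $X=\xi^2$ and $Y=\nu_\ell^2$ with coefficients depending only on $n$. It equals $(X+Y)^n$ plus terms of lower degree, so it increases in both variables once $Y$ is large. Hence $\gamma_{n,d}=-S_0(0)$ for large $d$, which is the stated product. If $c<-S_0(0)$, then $Q=-S_0(i\varepsilon)>c$ for small $\varepsilon>0$, and Lemma \ref{l3.1} applies with $u(t)=e^{-\varepsilon t}$. Sufficiency is again Corollary \ref{c2.2}.
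\end{proof}

For $n=1$ this argument works in every dimension and recovers \eqref{1.3}. Next we compare $\kappa_{n,1}$ with $c_n$.

\begin{corollary}\label{c3.5}
One has $\kappa_{n,1}\geq\sigma_{n,1}>c_n$ for all $n\geq2$. Moreover,
\begin{equation}\label{3.3}
c_n\underset{n\to\infty}{=}\big(2n^2/\pi\big)^{2n}[1+O(1/n)].
\end{equation}
\end{corollary}

\begin{proof}
By \cite[Sect.~4]{GHT}, $c_n$ is the largest real $c$ for which the indicial polynomial $\prod_{j=0}^{2n-1}(z-j)+(-1)^nc$ has a zero on the line $\Re(z)=-1/2$. At $z=-(1/2)-i\xi$ this polynomial equals $(-1)^n(S_0(\xi)+c)$, where for $\xi>0$,
\[
S_0(\xi)=\prod_{j=1}^{2n}\big[\xi-i(j-\tfrac12)\big]=|S_0(\xi)|e^{-i\varphi(\xi)},\quad
\varphi(\xi)=\sum_{j=1}^{2n}\arctan\bigg(\frac{j-\frac12}{\xi}\bigg).
\]
Here $|S_0|'>0$, and $\varphi$ decreases from $n\pi$ to $0$. Thus $c_n=|S_0(\xi_*)|$, where $\varphi(\xi_*)=\pi$.

Since $S_0(\xi_*)+c_n=0$ and $\Re(S_0'(\xi_*))=-|S_0|'(\xi_*)<0$, the sum of the terms $k=\pm1$ in $F(c_n,\omega)$ tends to $-\infty$ as $\omega\downarrow\xi_*$. The sum of the other terms stays bounded. Hence $F(c_n,\omega)<0$ for some $\omega$, and $\sigma_{n,1}>c_n$ by continuity.

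Finally, $\varphi(\xi)=2n^2\xi^{-1}+O(n^4\xi^{-3})$ gives $\xi_*=(2n^2/\pi)[1+O(n^{-2})]$. Together with $|S_0(\xi_*)|=\xi_*^{2n}\exp(O(n^3\xi_*^{-2}))$, this proves \eqref{3.3}.
\end{proof}

\section{The Fourth-Order Half-Line Operator}\label{s4}

In this section $n=2$, $d=1$, and $c>c_2=45$, so that $F(c,\omega)$ is defined for all $\omega>0$. Conjugation with $e^{2t}$ turns $S_0(D)+c$ into
\begin{equation}\label{4.1}
\cA=\frac{d^4}{dt^4}-\frac52\frac{d^2}{dt^2}+\frac9{16}+c=\big(D^2+\zeta^2\big)\big(D^2+\ol\zeta^{\,2}\big),
\end{equation}
where $\zeta=a+ib$, $a,b>0$, and $\zeta^2=(5/4)+i\sqrt{c-1}$. The solution of $\cA K=0$ with $K(0)=K'(0)=K''(0)=0$ and $K'''(0)=1$ is the odd function
\begin{equation}\label{4.2}
K(t)=\frac{\Im(\sinh(\zeta t)/\zeta)}{2ab}=\frac{a\cosh(at)\sin(bt)-b\sinh(at)\cos(bt)}{2ab|\zeta|^2}.
\end{equation}
Direct calculation gives
\begin{equation}\label{4.3}
\begin{split}
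A&:=(K')^2-KK''=\frac{b^2\sinh^2(at)-a^2\sin^2(bt)}{4a^2b^2|\zeta|^2},\\
A'&\phantom{:}=K'K''-KK'''=\frac{b\sinh(2at)-a\sin(2bt)}{4ab|\zeta|^2},\\
B&:=(K'')^2-KK''''=\frac{\sinh^2(at)+\sin^2(bt)}{|\zeta|^2}.
\end{split}
\end{equation}
These three functions are positive for $t>0$, and $(A')^2-AB=K^2$. Moreover, partial fractions and the classical sum
\[
\sum_k\frac1{((k\pi/L)-2i)^2+\zeta^2}=\frac{L\sinh(\zeta L)}{2\zeta[\cosh(\zeta L)+\cosh(2L)]}
\]
evaluate \eqref{1.5} in closed form:
\begin{equation}\label{4.4}
F(c,\pi/L)=\frac L2\,\frac{A'(L)-K(L)\cosh(2L)}{|\cosh(\zeta L)+\cosh(2L)|^2},\quad L>0.
\end{equation}

The next lemma controls the growth of a solution between two consecutive zeros.

\begin{lemma}\label{l4.1}
Let $L>0$ and $F(c,\pi/L)\geq0$. Suppose $f\in H^4((0,L))$ satisfies $f\geq0$, $\cA f\leq0$, $f(0)=f(L)=0$, $f'(0)>0$, and $f''(0)>0$. Then
\begin{equation}\label{4.5}
f'(L)f''(L)\geq e^{4L}f'(0)f''(0).
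\end{equation}
\end{lemma}

\begin{proof}
Put $p=f'(0)$, $q=f''(0)$, and $g=-\cA f\geq0$. For some $r\in\bbR$,
\begin{equation}\label{4.6}
f(t)=pK''(t)+qK'(t)+rK(t)-\int_0^tK(t-s)g(s)\,ds.
\end{equation}
Suppose $K$ had a first zero $t_1$ in $(0,L]$. Then $A(t_1)>0$ and $A'(t_1)>0$ would give $K'(t_1)<0$ and $K''(t_1)<0$, and hence $f(t_1)<0$. So $K>0$ on $(0,L]$. By \eqref{4.3}, both $K'/K$ and $K''/K$ decrease there.

Now insert \eqref{4.6} into $K'f-Kf'$ and $K''f-Kf''$ at $t=L$. The terms containing $r$ cancel. The integrals have the integrands
\[
\big[K(L)K^{(j)}(L-s)-K^{(j)}(L)K(L-s)\big]g(s)\geq0,\quad j=1,2.
\]
Since $f(L)=0$, we obtain, with all functions evaluated at $L$,
\[
-Kf'\geq pA'+qA,\qquad-Kf''\geq qA'+pB.
\]
Multiply these inequalities and use the Cauchy--Schwarz inequality. With $X=A'/K$ this gives
\[
f'f''\geq pq\,K^{-2}\big(A'+\sqrt{AB}\,\big)^2=pq\big(X+\sqrt{X^2-1}\,\big)^2.
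\]
By \eqref{4.4}, $X\geq\cosh(2L)$, and \eqref{4.5} follows.
\end{proof}

\begin{theorem}\label{t4.2}
For $(n,d)=(2,1)$, $c$ is admissible if and only if $c\geq\sigma_{2,1}$.
\end{theorem}

\begin{proof}
By Theorem \ref{t3.3} it suffices to show that $c=\sigma_{2,1}$ is admissible. We have $c>45$ by Corollary \ref{c3.5}, and $F(c,\dott)\geq0$ by \eqref{1.6} and continuity. Suppose $c$ is not admissible. Take $u$ and $W$ as in Remark \ref{r2.3} and put $f=e^{2t}u$, so that $\cA f=-Wf$. Define
\[
G=(f')^2-ff''+\tfrac54f^2,\qquad E=G'=f'f''-ff'''+\tfrac52ff'.
\]
Then
\[
E'=(f'')^2+\tfrac52(f')^2+\big(\tfrac9{16}+c+W\big)f^2.
\]
By Lemma \ref{l2.1}, $e^{-4t}G$ and $e^{-4t}E'$ belong to $L^1(\bbR)$. In particular, $E$ has a limit at $-\infty$, and this limit is zero because $G\in L^1((-\infty,0))$. As $f$ vanishes on no interval, it follows, using dominated convergence for the limit, that
\begin{equation}\label{4.7}
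E(t)=\int_{-\infty}^tE'(s)\,ds>0,\qquad\lim_{t\to\infty}e^{-4t}E(t)=0.
\end{equation}
At a zero of $f$ one has $f'f''=E>0$. So all zeros are simple.

Next, $f$ has arbitrarily large zeros. To see this, let $\psi=\sin^4(\varepsilon t)$. With $s=\sin(\varepsilon t)$,
\[
\cA\psi\geq24\varepsilon^4-(30+240\varepsilon^2)\varepsilon^2s^2+cs^4,
\]
which is positive for small $\varepsilon>0$ because $30^2<96c$. On an interval between consecutive zeros of $\psi$ one has $\int f\cA\psi=\int\psi\cA f=-\int\psi Wf$. Hence $f$ changes sign on each such interval.

Finally, apply Lemma \ref{l4.1} to $\pm f$ between consecutive zeros of $f$. It shows that $e^{-4t}E(t)$ is nondecreasing along the zeros of $f$. This contradicts \eqref{4.7}.
\end{proof}

\begin{remark}\label{r4.3}
By \eqref{4.4}, $\kappa_{2,1}$ is the supremum of those $c>45$ for which the inequality
\[
b\sinh(2aL)-a\sin(2bL)\geq2\cosh(2L)\big[a\cosh(aL)\sin(bL)-b\sinh(aL)\cos(bL)\big]
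\]
fails for some $L>0$. Numerically, $\kappa_{2,1}\approx105.37$, with equality at $L\approx0.97$. For comparison, $\Re(S_0(\xi))=(\xi^2-(43/4))^2-109$, so $\gamma_{2,1}=109$. \hfill$\diamond$
\end{remark}

\section{On the Real Part of $S_\ell(\dott)$ for Large $n$}\label{s5}

In this section and the next, $d$ is fixed and $n$ is sufficiently large. The letter $C$ denotes positive constants depending only on $d$. We abbreviate $\gamma=\gamma_{n,d}$ and put
\[
R=4n^2/\pi,\qquad\lambda=\big(\xi^2+\nu_\ell^2\big)^{1/2},\qquad
I_\delta=\big\{R\big(1-\tfrac{s}{2n}\big)\,\big|\,|s-1|\leq\delta\big\}.
\]

\begin{lemma}\label{l5.1}
For large $n$ and real $\xi$ the following hold.\\[1mm]
$(i)$ $\gamma=\dfrac{\pi}{4en}R^{2n}[1+o(1)]$.\\[1mm]
$(ii)$ $\Re(S_\ell(\xi))+\gamma\geq C^{-1}n^{-4}\max\{R,\lambda\}^{2n}$, unless $\ell=0$ and $|\xi|\in I_{1/10}$.\\[1mm]
$(iii)$ $\Re(S_0''(\xi))\geq C^{-1}nR^{2n-2}$ for $|\xi|\in I_{1/2}$.\\[1mm]
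$(iv)$ $\big|S_\ell^{(j)}(\xi)\big|\leq C(n/R)^j\max\{R,\lambda\}^{2n}$ for $j=0,1,2$ and all $\ell$.\\[1mm]
$(v)$ $|S_0(\xi)+c|\geq\xi^{2n}/2$ for $0\leq c\leq\gamma$ and $|\xi|\geq R(1-n^{-1})$.
\end{lemma}

\begin{proof}
By symmetry we may take $\xi\geq0$. The polynomial $S_\ell$ is a product of $2n$ monic linear factors, each of modulus at most $\lambda+2n$. Since $(1+2n/R)^{2n}\leq e^\pi$, this proves $(iv)$. It also shows that
\begin{equation}\label{5.1}
|S_\ell(\xi)|\leq C4^{-n}R^{2n}\quad\text{if }\lambda\leq R/2.
\end{equation}

Now let $\lambda\geq R/2$. Treat $\nu_\ell$ for the moment as a continuous parameter, and introduce coordinates $(x,p)$ and $(s,r)$ by
\[
x=\frac\lambda R=1-\frac s{2n}\geq\frac12,\qquad p=\frac\xi\lambda=1-\frac r{2n}\in[0,1].
\]
Then $S_\ell(\xi)=\lambda^{2n}e^{\alpha-i\varphi}$ with real $\alpha$ and $\varphi$ given by
\[
\alpha-i\varphi=\sum_{j=1}^n\ln\bigg(1-2ip\,\frac{2j-1}\lambda-\frac{(2j-1)^2}{\lambda^2}\bigg).
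\]
Expand in powers of $(2j-1)/\lambda=O(1/n)$. The terms of even order are real, and those of odd order are imaginary. Hence
\begin{equation}\label{5.2}
\alpha=O(n^{-1}),\qquad\varphi=\frac{\pi p}{2x}+O(n^{-2})=\frac\pi2+\frac{\pi(s-r)}{4nx}+O(n^{-2}).
\end{equation}
The error bounds are uniform and also hold for derivatives in $(x,p)$ of order at most two. It follows that
\begin{equation}\label{5.3}
G_n(s,r):=-\frac{4n}{\pi R^{2n}}\Re(S_\ell(\xi))=\frac{4n}\pi x^{2n}e^\alpha\sin\Big(\varphi-\frac\pi2\Big)\underset{n\to\infty}{\longrightarrow}(s-r)e^{-s}
\end{equation}
in $C^2$ on compact subsets of $\bbR\times[0,\infty)$. Since $-o(1)\leq\varphi\leq\pi+o(1)$, \eqref{5.2} also gives the global bounds
\begin{equation}\label{5.4}
\begin{aligned}
\Re(S_\ell(\xi))&\geq\lambda^{2n}/(Cn)&&\text{if }s\leq-1,\\
G_n(s,r)&\leq C\max\{1+s-r,0\}\,e^{-s}&&\text{if }-1\leq s\leq n.
\end{aligned}
\end{equation}
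Thus $G_n\leq1/4<1/e$ outside a rectangle $[-1,s_1]\times[0,s_1+1]$, with $s_1\geq2$ independent of $n$.

Inside this rectangle, $\partial_rG_n\leq-1/C$ by \eqref{5.3}. The index $\ell$ corresponds to the curve
\[
r=r_\ell(s)=2n\big[1-(1-\nu_\ell^2/\lambda^2)^{1/2}\big].
\]
For $\ell\geq1$ one has $r_\ell(s)-r_0(s)\geq n(\nu_\ell^2-\nu_0^2)/\lambda^2\geq C^{-1}n^{-3}$. Therefore, within the rectangle,
\begin{equation}\label{5.5}
G_n(s,r_\ell(s))\leq G_n(s,r_0(s))-C^{-1}n^{-3},\quad\ell\geq1.
\end{equation}
For $\ell=0$, both $r_0(s)$ and $2n(1-\xi/R)-s$ tend to zero locally in $C^2$, so
\begin{equation}\label{5.6}
-\frac{4n}{\pi R^{2n}}\Re\Big(S_0\Big(R\Big(1-\frac s{2n}\Big)\Big)\Big)\underset{n\to\infty}{\longrightarrow}se^{-s}\quad\text{locally in }C^2.
\end{equation}
The function $se^{-s}$ attains its maximum $1/e$ only at $s=1$, and its second derivative is negative on $[1/2,3/2]$. Hence \eqref{5.1} and \eqref{5.4}--\eqref{5.6} imply $(i)$--$(iii)$. Finally, in the range of $(v)$ one has $|S_0(\xi)|\geq\xi^{2n}e^\alpha$ and $\gamma\leq C\xi^{2n}/n$, which proves $(v)$.
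\end{proof}

We can now locate the extremal coupling constant and frequency.

\begin{lemma}\label{l5.2}
For large $n$ there exist $c_*\leq\sigma_{n,d}$ and $\omega\in I_{1/10}$ such that
\begin{equation}\label{5.7}
0<\gamma-c_*\leq C9^{-n}R^{2n},\qquad F(c_*,\omega)=(\partial_\omega F)(c_*,\omega)=0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l5.1}\,$(iv)$, $(v)$, $F$ is continuously differentiable on $[0,\gamma]\times I_{1/2}$. On this set, the terms with $|k|\geq3$ have positive real part by $(i)$ and $(ii)$, and their sum is at most $C9^{-n}R^{-2n}$ by $(v)$. In particular, $F(\gamma,\dott)>0$ on $I_{1/2}$.

By $(ii)$ there is a $\xi_0\in I_{1/10}$ with $\Re(S_0(\xi_0))=-\gamma$. By $(iv)$, the terms $k=\pm1$ contribute at most $-(\gamma-c)/(CR^{4n})$ to $F(c,\xi_0)$. Hence $F(c,\xi_0)<0$ when $\gamma-c$ is a sufficiently large fixed multiple of $9^{-n}R^{2n}$.

Let $c_*$ be the supremum of all $c\in[0,\gamma]$ with $\min_{I_{1/2}}F(c,\dott)<0$. Then $c_*\leq\sigma_{n,d}$, the first part of \eqref{5.7} holds, and $\min_{I_{1/2}}F(c_*,\dott)=0$. At a minimizer $\omega$ one must have $\Re(S_0(\omega))+c_*<0$. By $(ii)$, this forces $\omega\in I_{1/10}$. So $\omega$ is an interior minimum, and $\partial_\omega F$ vanishes there.
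\end{proof}

\section{The Optimal Constant for Large $n$}\label{s6}

Our aim is to prove that $c_*$ is admissible. We write $A\lesssim B$ if $A\leq Cn^CB$. Such polynomial losses are harmless, because every error term will carry a factor $3^{-n}$.

With $c_*$ and $\omega$ from Lemma \ref{l5.2}, use $\omega t$ as the new variable and call it $t$ again. Then $\omega^{-2n}(\cS+c_*)$ becomes the operator $\Lambda$ with symbols
\[
\Lambda_\ell(\xi)=\omega^{-2n}[S_\ell(\omega\xi)+c_*].
\]
We equip $H^{\pm n}(\cZ)$ with the norms
\[
\|f\|_\pm^2=\sum_\ell\int_{\bbR}w_\ell(\xi)^{\pm2}\big\|\widehat f_\ell(\xi)\big\|^2d\xi,\qquad
w_\ell(\xi)=\max\big\{1,\xi^2+\nu_\ell^2/\omega^2\big\}^{n/2}.
\]
Functions of $t$ are regarded as functions on $\cZ$, and $\|\dott\|$ is the $L^2$-norm. Put $h=1/(8n)$. For real $\xi,\tau$ and odd $k$,
\begin{equation}\label{6.1}
w_\ell(\xi+\tau)\leq(1+|\tau|)^nw_\ell(\xi),\qquad
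C^{-1}\leq|k|^{-n}w_0(k+\xi)\leq C\ \text{ if }|\xi|\leq2h.
\end{equation}
One has $I_{1/10}\subset[\omega(1-h),\omega(1+h)]\subset I_{1/2}$ and $1\leq(R/\omega)^{2n}\leq C$. Hence Lemmas \ref{l5.1} and \ref{l5.2} give
\begin{align}
&\big|\Lambda_\ell^{(j)}(\xi)\big|\lesssim w_\ell(\xi)^2,\quad j=0,1,2,\label{6.2}\\
&\Re(\Lambda_0''(\xi))\gtrsim1\quad\text{if }\big||\xi|-1\big|\leq h,\label{6.3}\\
&\Re(\Lambda_\ell(\xi))\gtrsim w_\ell(\xi)^2\quad\text{unless $\ell=0$ and }\big||\xi|-1\big|\leq h.\label{6.4}
\end{align}
The numbers $a_k=1/\Lambda_0(k)$, $k$ odd, satisfy $a_{-k}=\ol{a_k}$, $|a_k|\leq2|k|^{-2n}$, and $|a_1|\geq1/C$. The two equations in \eqref{5.7} become
\begin{equation}\label{6.5}
\sum_ka_k=0,\qquad\sum_kk\,\Lambda_0'(k)\,a_k^2=0.
\end{equation}

The extremal profile and its reflection are the real-valued functions
\[
P(t)=\sum_ka_ke^{ikt},\qquad P^*(t)=-P(-t)=\sum_kb_ke^{ikt},\quad b_k=-\ol{a_k}.
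\]
Both vanish on $\pi\bbZ$, and
\begin{equation}\label{6.6}
\Lambda P=\sum_ke^{ikt}=\pi\sum_{j\in\bbZ}(-1)^j\delta_{j\pi}.
\end{equation}
The first of three lemmas shows that $P^*/P$ is very close to $1$. Let $\cB$ be the Banach algebra of functions $g(t)=\sum_{m\in2\bbZ}g_me^{imt}$ with norm $\|g\|_{\cB}=\sum_m(1+|m|)^n|g_m|$. By \eqref{6.1}, $\|gf\|_+\leq\|g\|_{\cB}\|f\|_+$.

\begin{lemma}\label{l6.1}
There is a real-valued $r\in\cB$ such that $P^*=(1+r)P$, $r=0$ on $\pi\bbZ$, and $\|r\|_{\cB}\leq C3^{-n}$.
\end{lemma}

\begin{proof}
For even $m$ put
\[
q_m=2i\sum_{k>m}a_k=-2i\sum_{k<m}a_k,
\]
the two expressions being equal by \eqref{6.5}. Then $q(t)=\sum_mq_me^{imt}$ satisfies $P(t)=q(t)\sin(t)$. Moreover, $|q_0|\geq1/C$ and
\[
\|q-q_0\|_{\cB}\leq C\sum_{k\geq3}k^{n+1}k^{-2n}\leq C3^{-n}.
\]
By a Neumann series, $\|1/q\|_{\cB}\leq C$. The function $r(t)=[q(-t)-q(t)]/q(t)$ has the required properties.
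\end{proof}

The second lemma concerns localization in $t$. Fix a real, even Schwartz function $\Phi$ with $\|\Phi\|=1$ and $\operatorname{supp}\widehat\Phi\subset[-1/2,1/2]$. Put
\[
\phi(t)=h^{1/2}\Phi(ht),\qquad\phi_s=\phi(\dott-s),\qquad X(\xi)=\int_{\bbR}\phi(t)^2e^{-i\xi t}\,dt.
\]
Then $X$ is real, even, and supported in $[-h,h]$, with $X(0)=1$ and $|X^{(j)}|\lesssim1$ for $j\leq2$. The operator $X(D)$ is convolution with $\phi^2$.

\begin{lemma}\label{l6.2}
$(i)$ For $f\in H^{\pm n}(\cZ)$ one has $\int_{\bbR}\|\phi_sf\|_\pm^2\,ds\leq C\|f\|_\pm^2$.\\[1mm]
$(ii)$ Let $N$ be a measurable function vanishing outside $[-h,h]$, with $|N(0)|\leq K$ and $|N(\xi)-N(0)|\leq K|\xi|$ for all $\xi\in\bbR$. Then, for $g\in H^1(\bbR)$ and odd $k$,
\[
\bigg(\int_{\bbR}\big\|\phi_s\,e^{ikt}\,[N(D)g-N(0)g(s)]\big\|_\pm^2\,ds\bigg)^{1/2}\lesssim K|k|^{\pm n}\|g'\|.
\]
\end{lemma}

\begin{proof}
$(i)$ By Plancherel's theorem in $s$, the integral equals
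\[
\sum_\ell\iint w_\ell(\xi+\tau)^{\pm2}\,\big|\widehat\phi(\tau)\big|^2\,\big\|\widehat f_\ell(\xi)\big\|^2\,d\tau\,d\xi.
\]
Now use \eqref{6.1} and $(1+h)^{2n}\leq C$.

$(ii)$ For each $s$, the function inside the norm has Fourier support in $[k-2h,k+2h]$. By \eqref{6.1}, its norm is at most $C|k|^{\pm n}$ times its $L^2$-norm. Substituting $t=s+\tau$, we find
\begin{align*}
&\iint\phi(t-s)^2\,|(N(D)g)(t)-N(0)g(s)|^2\,dt\,ds\\
&\quad=\iint\phi(\tau)^2\,\big|N(\xi)e^{i\tau\xi}-N(0)\big|^2\,|\widehat g(\xi)|^2\,d\xi\,d\tau
\leq K^2\|g'\|^2\int(1+|\tau|)^2\phi(\tau)^2\,d\tau.
\end{align*}
The last integral is at most $Cn^2$.
\end{proof}

The third lemma is the key step.

\begin{lemma}\label{l6.3}
There is an $n_0(d)$ with the following property. If $n\geq n_0(d)$, then for every real-valued $u\in H^n(\cZ)$ there is a multiplier $\rho$ such that
\begin{equation}\label{6.7}
\Re\langle\Lambda u,(1+\rho)u\rangle\geq0.
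\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Amplitude and phase.} Let $u_0$ be the spherical mean of $u$, and define $z$ by
\[
\widehat z(\xi)=a_1^{-1}\,\mathbf 1_{[-h,h]}(\xi)\,\widehat u_0(1+\xi).
\]
Write $z=|z|e^{i\theta}$ with $\theta$ real and measurable, and put $z_k=|z|e^{ik\theta}$ for odd $k$. The function $z$ is real analytic and lies in $H^1(\bbR)$. Each $z_k$ is continuous. Away from the zeros of $z$, a smooth local choice of $\theta$ gives $|z_k'|\leq|k||z'|$ and $\Im(\ol{z_k}z_k')=k\Im(\ol zz')$. Hence $z_k\in H^1(\bbR)$, and with $J=\int\xi|\widehat z(\xi)|^2d\xi$,
\begin{equation}\label{6.8}
\int|\widehat z_k|^2\,d\xi=\|z\|^2,\qquad\int\xi\,|\widehat z_k|^2\,d\xi=kJ,\qquad\int\xi^2|\widehat z_k|^2\,d\xi\leq k^2\|z'\|^2.
\end{equation}

Set $X_{\pm1}=\mathbf 1_{[-h,h]}$ and $X_k=X$ for $|k|\geq3$. Define $v\in H^n(\cZ)$ by
\begin{equation}\label{6.9}
u=\sum_ka_ke^{ikt}X_k(D)z_k+v.
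\end{equation}
Because $u$ is real-valued, the terms $k=\pm1$ reproduce exactly the part of $u_0$ with frequencies in the two bands $||\xi|-1|\leq h$. So $\widehat v_0$ vanishes on these bands, and \eqref{6.4} gives
\begin{equation}\label{6.10}
\Re\langle\Lambda v,v\rangle\gtrsim\|v\|_+^2.
\end{equation}

\emph{Step 2: The multiplier.} For $s\in\bbR$ put
\[
P_s(t)=|z(s)|\,P(t+\theta(s))=\sum_ka_kz_k(s)e^{ikt},\qquad r_s(t)=r(t+\theta(s)).
\]
Thus $P_s$ is the copy of the extremal profile that has the amplitude and phase of $u$ at the point $s$. Define
\[
\rho(t)=\int_{\bbR}\phi_s(t)^2\,r_s(t)\,ds.
\]
This function is real-valued, $\sup|\rho|\leq\|r\|_{\cB}<1$, and its derivatives up to order $n$ are bounded and uniformly continuous. We first prove \eqref{6.7} for this $\rho$, and smooth it at the end.

By Lemma \ref{l6.2}\,$(i)$, we may write
\[
\langle\Lambda u,\rho u\rangle=\int_{\bbR}\langle\phi_s\Lambda u,r_s\phi_su\rangle\,ds.
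\]
In the second entry, split $u=P_s+(u-P_s)$. Lemma \ref{l6.1} gives $r_sP_s=\sum_k(b_k-a_k)z_k(s)e^{ikt}$. It also gives $r_s\Lambda P_s=0$, since by \eqref{6.6}, $\Lambda P_s$ is a measure carried by zeros of $r_s$. Therefore
\begin{equation}\label{6.11}
\langle\Lambda u,\rho u\rangle=\langle\Lambda u,\eta\rangle+\cE,
\end{equation}
where
\[
\eta=\sum_k(b_k-a_k)e^{ikt}X(D)z_k,\qquad
\cE=\int_{\bbR}\big\langle\phi_s\Lambda(u-P_s),\,r_s\phi_s(u-P_s)\big\rangle\,ds.
\]

To estimate $\cE$, note that by \eqref{6.9},
\[
u-P_s=v+\sum_ka_ke^{ikt}\big[X_k(D)z_k-z_k(s)\big].
\]
Apply Lemma \ref{l6.2}\,$(i)$ to $v$ and to $\Lambda v$. For the $k$th term of $u-P_s$, apply Lemma \ref{l6.2}\,$(ii)$ with $N=a_kX_k$ and $K\lesssim|k|^{-2n}$. For the $k$th term of $\Lambda(u-P_s)$, apply it with $N=a_k\Lambda_0(k+\dott)X_k$ and $K\lesssim1$. By \eqref{6.8} and Minkowski's inequality,
\[
\bigg(\int\|\phi_s(u-P_s)\|_+^2\,ds\bigg)^{1/2}+\bigg(\int\|\phi_s\Lambda(u-P_s)\|_-^2\,ds\bigg)^{1/2}
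\lesssim\|v\|_++\sum_k|k|^{1-n}\|z'\|.
\]
Since $\|r_s\|_{\cB}=\|r\|_{\cB}\leq C3^{-n}$, we conclude that
\begin{equation}\label{6.12}
|\cE|\lesssim3^{-n}\big(\|v\|_+^2+\|z'\|^2\big).
\end{equation}

\emph{Step 3: The main term.} The $k$th terms of \eqref{6.9} and of $\eta$ have Fourier support in $[k-h,k+h]$, and these intervals are disjoint. Recall also that $\widehat v_0$ vanishes on the two with $k=\pm1$. Hence
\begin{equation}\label{6.13}
\Re\langle\Lambda u,u+\eta\rangle=\sum_k\int m_k(\xi)\,|\widehat z_k(\xi)|^2\,d\xi+\Re\langle g,v\rangle+\Re\langle\Lambda v,v\rangle,
\end{equation}
where
\begin{align*}
m_k(\xi)&=\Re\big(\Lambda_0(k+\xi)\,a_k\ol{b_k}\,\big)X(\xi)^2,\quad|k|\geq3,\\
m_k(\xi)&=\Re\big(\Lambda_0(k+\xi)\,a_k\big[\ol{a_k}+\ol{(b_k-a_k)}X(\xi)\big]\big),\quad k=\pm1,
\end{align*}
and
\[
g=\sum_{|k|\geq3}e^{ikt}G_k(D)z_k,\qquad G_k(\xi)=\big[a_k\Lambda_0(k+\xi)+b_k\ol{\Lambda_0(k+\xi)}\,\big]X(\xi).
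\]

Since $a_k\Lambda_0(k)=1$ and $b_k=-\ol{a_k}$, we have $G_k(0)=0$. So $|G_k(\xi)|\lesssim|\xi|$ by \eqref{6.1} and \eqref{6.2}, and
\begin{equation}\label{6.14}
|\langle g,v\rangle|\lesssim\sum_{|k|\geq3}|k|^{1-n}\,\|z'\|\,\|v\|_+\lesssim3^{-n}\,\|z'\|\,\|v\|_+.
\end{equation}

For every odd $k$, the identities $X(0)=1$, $X'(0)=0$, and $a_k\ol{b_k}=-a_k^2$ give
\[
m_k(0)=-\Re(a_k),\qquad m_k'(0)=-\Re\big(\Lambda_0'(k)a_k^2\big).
\]
By \eqref{6.8} and \eqref{6.5}, the first-order Taylor polynomials of the $m_k$ thus contribute
\begin{equation}\label{6.15}
\|z\|^2\sum_km_k(0)+J\sum_kk\,m_k'(0)=0
\end{equation}
to the sum in \eqref{6.13}. It remains to consider the Taylor remainders. For $|k|\geq3$ one has $|m_k''|\lesssim|k|^{-2n}$ on $\bbR$. For $k=\pm1$, the first equation in \eqref{6.5} shows that $|b_k-a_k|=2|\Re(a_1)|\leq C9^{-n}$. So \eqref{6.3} gives $m_k''\gtrsim1$ on $[-h,h]$, which contains the support of $\widehat z_{\pm1}$. Using \eqref{6.8} once more, we obtain
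\begin{equation}\label{6.16}
\sum_k\int m_k\,|\widehat z_k|^2\,d\xi\geq\big(C^{-1}n^{-C}-Cn^C9^{-n}\big)\|z'\|^2.
\end{equation}

\emph{Step 4: Conclusion.} Combining \eqref{6.10}--\eqref{6.14} and \eqref{6.16} yields
\begin{equation}\label{6.17}
\Re\langle\Lambda u,(1+\rho)u\rangle\geq\big(C^{-1}n^{-C}-Cn^C3^{-n}\big)\big(\|v\|_+^2+\|z'\|^2\big).
\end{equation}
The constant $C$ depends only on $d$, so the first factor is positive for $n\geq n_0(d)$. If $u\neq0$, the second factor is positive as well, by \eqref{6.9}. Mollifications of $\rho$ are multipliers and converge to $\rho$ uniformly together with their derivatives up to order $n$. Hence one of them satisfies \eqref{6.7}. The case $u=0$ is trivial.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{t6.4}
For every $d\in\bbN$ there is an $n_0(d)\in\bbN$ such that the following holds for all $n\geq n_0(d)$.\\[1mm]
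$(i)$ If $V\in L^\infty_{loc}(\Omega_d)$ is real-valued and $V(x)\geq\sigma_{n,d}|x|^{-2n}$ a.e., then $(-\Delta)^n+V$ is essentially self-adjoint on $C_0^\infty(\Omega_d)$.\\[1mm]
$(ii)$ Assertion $(i)$ fails if $\sigma_{n,d}$ is replaced by any smaller number, even for smooth radial $V$ with $|x|^{2n}V$ bounded.
\end{theorem}

\begin{proof}
Part $(ii)$ is Theorem \ref{t3.3}. For $(i)$, note that $0<c_*\leq\sigma_{n,d}$ by Lemmas \ref{l5.1}\,$(i)$ and \ref{l5.2}. So it suffices to show that $c_*$ is admissible. If it were not, Remark \ref{r2.3} would provide a real-valued $u\in H^n(\cZ)$ such that, after the rescaling of $t$,
\[
\Re\langle\Lambda u,(1+\rho)u\rangle<0
\]
for every multiplier $\rho$. This contradicts Lemma \ref{l6.3}.
\end{proof}

\begin{corollary}\label{c6.5}
For fixed $d$ and $n\geq n_0(d)$,
\begin{equation}
\big(1-Cn9^{-n}\big)\gamma_{n,d}\leq\kappa_{n,d}=\sigma_{n,d}<\gamma_{n,d}.
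\end{equation}
Moreover, \eqref{1.9} holds, and $\kappa_{n,1}/c_n\sim\pi4^{n-1}/(en)$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Since $c_*$ is admissible, \eqref{3.1} gives $c_*\leq\sigma_{n,d}\leq\kappa_{n,d}\leq c_*$. Now apply \eqref{5.7}, Lemma \ref{l5.1}\,$(i)$, and \eqref{3.3}.
\end{proof}

\appendix
\section{An Open Problem}\label{sA}

On the half-line, Theorems \ref{t4.2} and \ref{t6.4} leave finitely many orders undecided. The two proofs use different methods and lead to the same formula, which suggests the following.

\begin{conjecture}
For $d=1$ and every $n\geq2$, $c$ is admissible if and only if $c\geq\sigma_{n,1}$.
\end{conjecture}

Table \ref{tab} lists the relevant constants for $n=2,3$. Decimal entries are rounded numerical values and are not used in any proof. Already for $n=3$, the two bounds in \eqref{3.1} differ by only about half a percent.

\begin{table}[h]
\begin{tabular}{cccc}
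\toprule
$n$ & $c_n$ & $\sigma_{n,1}$ & $\gamma_{n,1}$\\
\midrule
$2$ & $45$ & $105.37$ & $109$\\
$3$ & $3.620\times10^4$ & $2.344\times10^5$ & $2.356\times10^5$\\
\bottomrule
\end{tabular}
\medskip
\caption{The threshold for pure powers and the bounds on $\kappa_{n,1}$.}\label{tab}
\end{table}

\end{document}
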